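\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Imp}{{\rm Imp}}
\newcommand{\gImp}{{\rm gImp}}
\newcommand{\Pimp}{P_{\rm imp}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\HOD}{{\rm HOD}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\of}{\subseteq}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\title[Implicit constructibility and choice]{Implicit constructibility\\ and the axiom of choice}
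\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the implicitly constructible universe $\Imp$ need not satisfy the axiom of choice, answering a question of Hamkins and Leahy that was left open by Groszek and Hamkins. In fact, every model of $\ZF+V=L(P(\lambda))$ lying inside a set-forcing extension of $L$, Solovay's model for instance, is exactly the $\Imp$ of a set-forcing extension of $L$. An arbitrary inner model of such an extension can be matched by $\Imp$ up to any prescribed rank. The same results hold over $L[U]$, and so $\omega_1$ can be measurable in $\Imp$.
\end{abstract}

\maketitle

\noindent
Our subject is the axiom of choice in the implicitly constructible universe $\Imp$, which Hamkins and Leahy \cite{HL16} obtained by running G\"odel's construction with implicit definability in place of definability. They proved that $\Imp$ is a model of $\ZF$ lying between $L$ and $\HOD$, and asked whether it must satisfy choice. We show that it need not. We first realize a large family of models of $\ZF$ exactly as $\Imp$. We then deduce that a $\Sigma_2$ sentence can be forced over $L$ to hold in $\Imp$ just in case it can be forced over $L$ to hold in some inner model of $\ZF$. So $\Imp$ can have amorphous sets, its reals can be a countable union of countable sets, and, given an inaccessible cardinal, all its sets of reals can be Lebesgue measurable.

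Let us fix the terminology. Given a transitive set $M$ and a sentence $\varphi$ with parameters from $M$ and one new predicate, a \emph{solution} of $\varphi$ is a set $Y\of M$ with $\langle M,\in,Y\rangle\vDash\varphi$. The set $Y$ is \emph{implicitly definable} over $M$ if it is the only solution of some such sentence, and $\Pimp(M)$ is the collection of these sets. One puts $\Imp_0=\emptyset$ and $\Imp_{\alpha+1}=\Pimp(\Imp_\alpha)$, takes unions at limits, and lets $\Imp$ be the union of all the levels. The levels are transitive, each is an element of the next, and an infinite level $\Imp_\alpha$ has ordinal height $\alpha$ and size $|\alpha|$. Ordering sets by their stage of entry and their defining sentence well-orders $\Imp$ definably in $V$. The question is whether $\Imp$ has access to any such ordering. As in \cite{HL16}, the class $\gImp$ consists of the sets that belong to the $\Imp$ of every set-forcing extension.

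The closest earlier work is that of Groszek and Hamkins \cite{GH19}. They showed that $\Imp$ can violate the continuum hypothesis, can differ from $\HOD$, and can differ from its own $\Imp$, and they left the question of choice open. We borrow their idea that a single level of $\Imp$ can record which members of a list of sentences have unique solutions. We control uniqueness by shooting clubs, a standard coding device which Ya'ar \cite{Ya22}, for example, uses for the inner model of stationary logic. For inner models built from extended logics, choice is usually proved by showing that the logic is adequate to its own truth \cite{KMV21}, and that argument is not available for $\Imp$.

\begin{theorem}\label{Theorem.Exact}
Let $K$ be a model of $\ZFC+V=L[a]$, where $a$ is a set of ordinals in $\gImp^K$; for example, let $K=L$. Suppose that $N\supseteq K$ is an inner model of a set-forcing extension of $K$ and that $N$ satisfies $\ZF+V=L(P(\lambda))$ for some ordinal $\lambda$. Then $K$ has a set-forcing extension $W$ with $$\Imp^W=N.$$
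\end{theorem}

As usual, one may take $K$ to be countable or read the statement in Boolean-valued terms.

\begin{corollary}
If $\ZF$ is consistent, then so is $\ZFC$ together with the failure of choice in $\Imp$. If an inaccessible cardinal is consistent, then it is consistent with $\ZFC$ that $\Imp$ is Solovay's model. Moreover, every set-forcing extension of $L$ is the $\Imp$ of another.
\end{corollary}

\begin{proof}
Apply theorem \ref{Theorem.Exact} with $K=L$. For the first claim, let $N$ be the $L(\mathbb R)$ of the extension by $\omega_1$ Cohen reals, in which the reals cannot be well-ordered. For the second, use the $L(\mathbb R)$ of the L\'evy collapse \cite{Sol70}. For the third, note that a set-forcing extension of $L$ satisfies $V=L(P(\lambda))$ for all large $\lambda$.
\end{proof}

The proof of theorem \ref{Theorem.Exact} has two halves. In the first, we enumerate $P(\lambda)^N$ generically as $h(0),h(1),\ldots$ and arrange that $\Imp$ learns $h(n)$ at a stage $\kappa_n$. At the supremum of these stages we arrive at a level $Z$ that generates $N$ and retains no trace of the order of enumeration. In the second half, we show that the order is never recovered. Homogeneity is not enough for this. It puts each implicitly defined set into $N$, but \emph{which} sets are implicitly definable over a level may depend on $h$. We must show that each step depends on only finitely many values of $h$ and that the dependence does not accumulate at limits.

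We begin with some closure properties. By a \emph{copy} of a transitive set $D$ we mean a structure isomorphic to $\langle D,\in\rangle$. A limit level of $\Imp$ is closed under the G\"odel operations, and it contains every relation that is the unique solution of a first-order condition over a lower level.

\begin{observation}\label{Observation.Decode}
If $\Imp_\beta$ contains a copy of $D$, then every $x\in D$ with $x\of\Imp_\beta$ belongs to $\Imp_{\beta+4}$. If $\kappa$ is an uncountable cardinal and $x\in\Imp_\kappa$ is a set of ordinals, then $L_\kappa[x]\of\Imp_\kappa$.
\end{observation}

\begin{proof}
Let $\pi$ be the collapse of the copy $\langle A,E\rangle$. By $E$-induction, $r=\pi\cap(A\times\Imp_\beta)$ is the only subset of $A\times\Imp_\beta$ which relates $p$ to $y$ exactly when it relates every $E$-predecessor of $p$ to an element of $y$, and some $E$-predecessor of $p$ to each element of $y$. So $r\in\Imp_{\beta+3}$, and $x$ is definable from $r$ over that level.

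For the second claim, let $\beta<\kappa$. The truth relation of the ramified language for $L_\beta[x]$ is the unique solution of a recursion along $\beta$, so $\Imp_\kappa$ contains a copy of $L_\beta[x]$. Now apply the first claim by induction on rank.
\end{proof}

We now construct $W$. Fix $K=L[a]$ and $N\of K[G_0]$ as in the theorem. We write $J_\beta(x)$ for Jensen's hierarchy over the transitive closure of $\{x\}$, indexed so that $\beta$ is a limit ordinal and is the ordinal height of the level. We abbreviate $J_\beta(a)$ by $J_\beta$. Above $\sup a$, the model $K$ has the usual condensation and fine structure and satisfies the GCH.

Increase $\lambda$ to a $K$-cardinal exceeding both $\sup a$ and the size of the complete Boolean algebra for $G_0$. By the intermediate model theorem \cite[lemma 15.43]{Jec03}, every set of ordinals in $N$ then lies in $K[x]$ for some $x\in P(\lambda)^N$. Let $h\colon\omega\to P(\lambda)^N$ be a surjection, generic over $K[G_0]$ for the poset of finite sequences. Then $N[h]=L[h]$ satisfies choice, so by the same theorem $N[h]=K[g]$, where $g$ is generic for some poset $\Q\in K$. Choose a $K$-regular $\nu_0$ above $\lambda$ and $|\Q|$ such that $a\in\Imp_{\nu_0}^{N[h]}$, and define in $K$
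$$\kappa_n=\nu_n^+,\qquad\nu_{n+1}=\kappa_n^+,\qquad\Lambda=\sup_n\kappa_n.$$
We may assume $\Q\in J_{\nu_0}$. Put
$$Z=\bigcup_{x\in P(\lambda)^N}J_\Lambda[x]=\bigcup_{n<\omega}J_{\kappa_n}[h\res n].$$
By condensation, $Z$ consists of the sets whose transitive closure is well-orderable in $N$ with size below $\Lambda$. Also $N=L(Z)$.

For $S\of\kappa$, let $\C(S)$ be the poset in $K$ of closed bounded subsets of $\kappa$ disjoint from $S$, ordered by end-extension. We need the following standard fact.

\begin{lemma}\label{Lemma.Clubs}
In $K$, let $\nu>\sup a$ be regular, let $\kappa=\nu^+$, and let $S\of\kappa$ be a stationary set of ordinals of cofinality $\nu$. Let $\PP$ be the full product of a $\leq\!\nu$-closed poset with fewer than $\nu$ posets $\C(S')$, where each $S'\of\kappa\setminus S$ consists of ordinals of cofinality $\nu$. Suppose that $H\times g'$ is generic for the product of $\PP$ with a poset of size below $\nu$. Then $S$ is stationary in $K[g'][H]$, and every $\nu$-sequence of ordinals there lies in $K[g']$.
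\end{lemma}

\begin{proof}
The poset $\PP$ is $<\!\nu$-closed. Given a condition and a name, put them into an elementary submodel $X$ of size $\nu$, closed under shorter sequences, with $X\cap\kappa\in S$. Build a descending $\nu$-sequence in $X$ meeting every dense set in $X$. It has a lower bound, because $X\cap\kappa$ lies in none of the sets $S'$. So $\PP$ adds no $\nu$-sequences and preserves the stationarity of $S$. The small forcing also preserves stationarity. In $K[H]$, it has a name of size $\nu$ for any given $\nu$-sequence of ordinals, and this name lies in $K$.
\end{proof}

In $K$, choose disjoint stationary sets $S_{n,i}\of\kappa_n$ for $i\leq\lambda$, consisting of ordinals of cofinality $\nu_n$. Taking them from a row of the canonical Ulam matrix, we may assume they are definable over $J_{\kappa_n}$ from parameters. Let $\B\in K$ be the full product of the posets $\C(S_{n,i})$ for $(n,i)\in\omega\times\lambda$, and let $B\of\B$ be generic over $N[h]$.

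For $D\of\omega\times\lambda$ in $N[h]$, let $\B\res D=\{p\res D\mid p\in\B\}$. Restriction is a projection. Indeed, if $q\res D\leq p\res D$, then the condition that follows $q$ where $q$ extends $p$, and follows $p$ elsewhere, lies in $K$. So $B\res D$ is generic for $\B\res D$. Let $A=\{(n,i)\mid i\in\lambda\setminus h(n)\}$ and define
$$W=N[h][B\res A],\qquad W_m=N[h][B\res(A\cap(m\times\lambda))].$$
From now on, $\Imp$, cofinalities and countability refer to $W$ unless we say otherwise. A set is \emph{small} if it has size below $\Lambda$ in $W$.

\begin{lemma}\label{Lemma.W}\
\begin{enumerate}
\item The model $W_m$ is a generic extension of $K$ by a poset of size below $\nu_m$, and it is closed in $W$ under sequences of length below $\kappa_m$. Every small set of ordinals is covered by a small set in $K$. The $\kappa_m$ and $(\Lambda^+)^K$ remain regular, and all $K$-cardinals from $\Lambda$ on are preserved.
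\item If $i\in h(n)$, then $S_{n,i}$ is stationary in $W$. If $i\in\lambda\setminus h(n)$, then $W$ has a club disjoint from $S_{n,i}$ whose proper initial segments all lie in $K$.
\item A subset of $N[h]$ that is definable in $N[h][B\res D]$ from parameters in $N[h]$ belongs to $N[h]$, and is definable there from those parameters and $\B\res D$. A subset of $N$ that is definable in $N[h]$ from parameters in $N$ belongs to $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The iteration producing $W_m$ has a dense subset indexed by $\Q\times\B\res(m\times\lambda)$. Lemma \ref{Lemma.Clubs}, applied to the remaining coordinates with the spare set $S_{m,\lambda}$, gives the closure. It follows that each small set of ordinals lies in some $W_m$ and so is covered as stated. This preserves the regularity of $(\Lambda^+)^K$, and larger cardinals are preserved because the whole forcing has size $(\Lambda^+)^K$.

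If $i\in h(n)$, then $W$ is contained in the extension that omits the coordinate $(n,i)$, and lemma \ref{Lemma.Clubs} applies with $S=S_{n,i}$. Otherwise the generic club at $(n,i)$ is as required.

Any two conditions in $\B\res D$ can be extended to have the same maximum in each coordinate. Exchanging initial segments is then an isomorphism of the cones below them which does not change the generic extension. The collapse adding $h$ is homogeneous in the same sense, and (3) follows.
\end{proof}

The next lemma lets $\Imp$ read $h(n)$ by means of sets that already belong to $K$. This is what will make $\Imp$ equal to $N$ rather than larger.

\begin{lemma}\label{Lemma.Tags}
For each $n$ there is a sequence $\langle b_i\mid i<\lambda\rangle\in K$ of subsets of $\kappa_n$ such that $b_i\in\Imp_{\kappa_n+1}$ if and only if $i\in h(n)$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa_n$, $\nu=\nu_n$, $S=S_{n,i}$ and $M=\Imp_\kappa$. The hierarchy below $\kappa_0$ is the same in $W$ and $N[h]$, so $a\in M$. By observation \ref{Observation.Decode}, $J_\kappa$ is a definable subclass of $M$. In turn, $M$ is definable over $H_\kappa^W=J_\kappa[g']$, where $W_n=K[g']$ and $g'$ is generic for a poset of size below $\nu$.

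Work in $K$, and fix an enumeration in type $\kappa$, definable over $J_\kappa$, of all definitions with parameters from $J_\kappa$. We define sets $c_\alpha\of\alpha+1$ by recursion on limit $\alpha<\kappa$, together with a poset $\PP$ ordered by end-extension. A condition in $\PP$ is a nonempty closed bounded $c\of\kappa$ such that
\begin{equation}\label{Equation.Tag}
c\cap\alpha=c_\alpha\cap\alpha\quad\text{whenever $\alpha\in S$ is a limit point of $c$.}
\end{equation}
The structure $\fJ_\alpha=\langle J_\alpha,\in,\PP\cap J_\alpha\rangle$ depends only on the $c_\beta$ for $\beta<\alpha$. Let $E_\alpha$ be the set of $\beta<\alpha$ such that $\fJ_\beta\prec\fJ_\alpha$ and $J_\beta$ contains the parameters defining $S$. If $E_\alpha$ is unbounded in $\alpha$, let $c_\alpha=\{\alpha\}\cup\bigcup_{\beta\in E_\alpha}c_\beta$. If $E_\alpha$ has a largest element $\beta$, consider the set defined over $\fJ_\alpha$ by the definition whose index is the order type of $E_\beta$. Let $c$ be the least condition in that set extending $c_\beta$, or $c=c_\beta$ if there is none, and put $c_\alpha=c\cup\{\alpha\}$. In all other cases, let $c_\alpha=\{\alpha\}$.

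This recursion is definable over $J_\kappa$. The set $E=E_\kappa$ is club, and $E_\alpha=E\cap\alpha$ for $\alpha\in E$. By induction, the $c_\alpha$ for $\alpha\in E$ form a descending chain of conditions; at a limit point $\alpha$ of $E$, the new instance of \eqref{Equation.Tag} holds trivially. By elementarity, the chain meets every dense subset of $\PP$ definable over $J_\kappa$. Let $b_i$ be its union.

Suppose that $i\in h(n)$. Over $M$, consider the sentence saying that $Y$ is a club satisfying \eqref{Equation.Tag} in place of $c$. The set $b_i$ is a solution. Since $S$ is stationary, any solution $Y$ has unboundedly many limit points $\alpha\in S\cap E$, and at these $Y\cap\alpha=b_i\cap\alpha$. So $b_i$ is the only solution.

Suppose instead that $i\notin h(n)$. Note that every dense open $D\of\PP$ definable over $M$ includes a dense set definable over $J_\kappa$. For $D$ is definable over $J_\kappa[g']$, some $q\in g'$ forces it to be dense open, and the conditions that $q$ forces into $D$ are dense because $\PP$ is $<\!\nu$-closed in $K$. Now consider the usual forcing relation of $\PP$ for adding a predicate to the fixed structure $M$. It is definable over $M$ formula by formula, and the truth lemma holds for any chain meeting the dense sets definable over $M$. So if $b_i$ is a solution of $\varphi$, then some initial segment $c$ of $b_i$ forces $\varphi$.

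Extend $c$ to a condition that is not an initial segment of $b_i$, and let $C$ be the club from lemma \ref{Lemma.W}(2). Build a descending chain of length $\kappa$ from this condition. At successor steps, pass to the least extension in the next dense set definable over $J_\kappa$, and then add the next point of $C$. At limit steps, take the union and add its supremum. The supremum lies in $C$, hence outside $S$, and the union lies in $K$, because it was computed from an initial segment of $C$. So the construction never halts, and it produces a second solution of $\varphi$. Thus $b_i\notin\Pimp(M)$.
\end{proof}

\begin{lemma}\label{Lemma.Z}
$\Imp_\Lambda=Z$.
\end{lemma}

\begin{proof}
The sequence in lemma \ref{Lemma.Tags} lies in $J_\Lambda\of\Imp_\Lambda$, and $\Imp_{\kappa_n+1}\in\Imp_\Lambda$. So each $h(n)$ lies in $\Imp_\Lambda$, and $Z\of\Imp_\Lambda$ by observation \ref{Observation.Decode}.

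Conversely, if $\beta<\kappa_n$, then the hierarchy up to $\beta$ is the same in $W$ and in $W_n$. Its canonical well-ordering codes $\Imp_\beta$ by a bounded subset of $\kappa_n$ that is definable in $W_n$ from $\beta$. The poset leading from $N[h]$ to $W_n$ depends only on $h\res n$ and so belongs to $N$. By lemma \ref{Lemma.W}(3), the code lies in $N$, whence $\Imp_\beta\in Z$.
\end{proof}

It follows that $N\of\Imp$, and we turn to the reverse inclusion. Say that a set $Y\in W$ is \emph{$m$-local on $x$} if every small subset of $x$ is included in some $s\in W_m$ with $Y\cap s\in W_m$. By lemma \ref{Lemma.W}(1), the collection of sets on which $Y$ is $m$-local is closed under unions of length below $\kappa_m$. It is clearly closed under increasing unions of cofinality above $\Lambda$. Also, if $f\in N$ is a function and $f^{-1}[Y]$ is $m$-local on $\dom f$, then $Y$ is $m$-local on $\ran f$.

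A \emph{test} for a transitive set $M\in N$ is a sentence $\tau$ over $M$ such that every subset of $M$ in $N$ is a solution of $\tau$ and, for some fixed $m$, every solution of $\tau$ in $W$ is $m$-local on $M$.

\begin{lemma}\label{Lemma.Test}
If $M$ has a test, then $\Pimp(M)\in N$. If in addition $|M|\leq\Lambda$, then $\Pimp(M)$ is computed correctly in $W_m$ for some $m$.
\end{lemma}

\begin{proof}
For $D\of\omega\times\lambda$ in $N[h]$, let $\Pi(D)$ be $\Pimp(M)$ as computed in $N[h][B\res D]$. By lemma \ref{Lemma.W}(3), the function $\Pi$ is definable in $N[h]$ from $M$ and $\B$. Moreover $\Pi(D)\of N$. For a unique solution is definable from $M$ and parameters in $M$, so it lies in $N[h]$; it is still unique there, and so it lies in $N$.

Let $\tau$ be a test with bound $m$. If $D\of A$ and $N[h][B\res D]$ contains all solutions of $\tau$ in $W$, then $\Pi(D)=\Pi(A)$. This is because the members of both sets lie in $N$, so we may conjoin $\tau$ to their definitions. If $|M|\leq\Lambda$, then $M$ is a countable union of small sets. Every solution of $\tau$ then lies in $W_m$, and the second claim follows.

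For $m\leq m'\leq k$, let $D=A\setminus([m',k)\times\lambda)$ and $W'=N[h][B\res D]$. Then $W_m\of W'$, and $W$ is an extension of $W'$ by a small poset. Suppose that $Y\of M$ lies in $W\setminus W'$. Take a name forced to be new, and choose for each condition a point at which it does not decide the name. These points form a small $s\in W'$ with $Y\cap s\notin W'$, so $Y$ is not $m$-local. Therefore
$$\Pi(A)=\Pi\bigl(A\setminus([m',k)\times\lambda)\bigr)\quad\text{whenever }m\leq m'\leq k.$$
This statement is forced over $N$ by $h\res m'$ for some $m'\geq m$. Let $p$ and $p'$ be extensions of $h\res m'$ of the same length $k$. Replacing $p$ by $p'$ at the start of a generic sequence changes neither the generic extension nor the set $A\setminus([m',k)\times\lambda)$. So $p$ and $p'$ cannot disagree about whether a given $y\in N$ belongs to $\Pi(A)$. Thus $h\res m'$ decides all these statements, and $\Pi(A)\in N$.
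\end{proof}

To find tests and to control the limit levels, we compare the $\Imp$ hierarchy with the hierarchy $J_\beta(Z)$ of $N$. For a limit ordinal $\alpha>\Lambda$, let $\delta_\alpha$ be the least ordinal that is not the order type of a well-ordering in $\Imp_\alpha$.

For $\theta\geq\Lambda$, let $\theta^*$ be the least ordinal above $\theta$ for which $J_{\theta^*}$ is admissible. Set forcing preserves admissibility, and $Z$ is an element of $J_{\theta^*}[g]$ of size $\Lambda$ there. So $J_{\theta^*}(Z)$ is admissible as well.

Let $u$ be a transitive set with $Z\in u$, and let $\delta$ be an ordinal. A \emph{model over $u,\delta$} is a structure $\fA\in W$ that satisfies the $\in$-induction scheme and the usual sentence characterizing the levels $J_\beta(Z)$, and whose well-founded part contains $u$ and $\delta$. Write $o(\fA)$ for the set of its standard ordinals. Its standard levels are the true ones. If $\fA$ is ill-founded, then $o(\fA)$ is admissible. This is the truncation lemma \cite{Bar75}: a failure of $\Sigma_1$-collection in the union of the standard levels would define a least nonstandard level of $\fA$.

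Let $\sigma$ be a sentence with parameters from $u\cup\delta\cup\{u,\delta\}$. If $J_\beta(Z)$ is the least level that contains $u,\delta$ and satisfies $\sigma$, then all its elements are definable in it from such parameters. Indeed, each element is uniformly definable from $Z$, a member of $Z$, and ordinals. So the elements definable from our parameters form an elementary substructure, and by condensation and minimality it collapses onto $J_\beta(Z)$.

\begin{lemma}\label{Lemma.Reach}
Let $\alpha>\Lambda$ be a limit ordinal, and let $u,\delta,\sigma,\beta$ be as above, with $u\in\Imp_\alpha$ and $\delta<\delta_\alpha$. Suppose that $\beta<o(\fA)$ for every ill-founded model $\fA$ of $\sigma$ over $u,\delta$. Then $\Imp_\alpha$ contains a copy of $J_\beta(Z)$, and so $\beta<\delta_\alpha$.
\end{lemma}

\begin{proof}
Use a well-ordering in $\Imp_\alpha$ to index constants for the ordinals up to $\delta$, and add constants for $u$ and its elements. Consider the following requirements on a set $T$ of sentences. It is complete and consistent, and it has definable witnesses for its existential assertions. It contains the axioms for a model over $u,\delta$, the sentence $\sigma$, and the assertion that no smaller level containing $u,\delta$ satisfies $\sigma$. Finally, it contains the diagrams of $u\cup\{u\}$ and $\delta+1$, and any definable object that it places in one of these sets is equated with one of the corresponding constants.

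These requirements are first-order over a level below $\Imp_\alpha$, and the theory of $J_\beta(Z)$ meets them. Any $T$ meeting them is the theory of its term model $\fA$. If $\fA$ were ill-founded, it would have $J_\beta(Z)$ as a proper level, contrary to the minimality assertion. So $\fA$ is a true level, and it must be $J_\beta(Z)$. Thus $T$ is unique, and both $T$ and its term model lie in $\Imp_\alpha$.
\end{proof}

We have two immediate ways to verify the hypothesis.

\begin{lemma}\label{Lemma.Chain}
Let $\alpha>\Lambda$ be a limit ordinal and $\Lambda\leq\delta<\delta_\alpha$.
\begin{enumerate}
\item We have $\delta^*\leq\delta_\alpha$, and $\Imp_\alpha$ contains copies of $J_\beta(Z)$ for arbitrarily large $\beta<\delta_\alpha$.
\item Let $u\in\Imp_\alpha$ be transitive with $Z\in u$, and let $J_\theta(Z)$ be the least level containing $u,\delta$ and satisfying a given sentence $\chi$ with parameters as above. Suppose that in $J_{\theta^*}(Z)$, the ordinal $\theta$ is the union of an increasing $\eta$-sequence of sets of order type below $\delta$, where $\eta\leq\delta$ and $\cf\eta>\omega$. Then $\theta<\delta_\alpha$.
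\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $u=Z\cup\{Z\}$. Every ill-founded model over $u,\delta$ has $o(\fA)\geq\delta^*$. So lemma \ref{Lemma.Reach} applies to every $\Sigma_1$ sentence true in $J_{\delta^*}(Z)$. The resulting levels are cofinal in $\delta^*$, since every element of $J_{\delta^*}$ is $\Sigma_1$-definable there from $a$ and ordinals up to $\delta$.

For (2), let $\sigma$ say that some level $J_{\theta'}(Z)$ contains $u,\delta$ and satisfies $\chi$, and that $\theta'$ is the union of an increasing $\eta$-sequence of sets order-embeddable in $\delta$. It first holds at some $\beta$ with $\theta<\beta<\theta^*$. In a model $\fA$ of $\sigma$, a descending $\omega$-sequence below $\theta'$ would lie in a single one of these sets, which is impossible. So $\theta'$ is standard, and hence $\theta'\geq\theta$. If $\fA$ is ill-founded, then $o(\fA)\geq\theta^*>\beta$.
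\end{proof}

In particular, every element of $J_{\delta_\alpha}(Z)$ belongs to an admissible set included in it. Together with observation \ref{Observation.Decode}, part (1) also yields:
\begin{equation}\label{Equation.Decode}
\text{if $x\in J_{\delta_\alpha}(Z)$ and $x\of\Imp_\beta$ for some $\beta<\alpha$, then $x\in\Imp_\alpha$.}
\end{equation}

Fine structure enters only through the next lemma, which isolates a familiar step in Jensen's analysis of collapsing structures \cite{Jen72}.

\begin{lemma}\label{Lemma.Fine}
Suppose that $\Lambda<\mu<\gamma$ and that $\mu$ is a cardinal in $J_\gamma$ but not in $J_{\gamma+\omega}$. Then there is a cardinal $\rho$ of $J_\gamma$, with $\Lambda\leq\rho<\mu$, which maps onto $\gamma$ in $J_{\gamma+\omega}$. Moreover, for some limit $\eta\leq\rho$ there are increasing sequences $\langle H_i\mid i<\eta\rangle$ and $\langle E_i\mid i<\eta\rangle$ in $J_{\gamma^*}$, with unions $\mu$ and $\gamma$ respectively, such that each $H_i$ is the range of a function in $J_\gamma$ with domain $\rho$, and each $E_i$ has order type below $\mu$.
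\end{lemma}

\begin{proof}
Let $\rho_n$ denote the projecta of $J_\gamma$, with $\rho_0=\gamma$. Choose $n$ with $\rho_{n+1}<\mu\leq\rho_n$, and put $\rho=\rho_{n+1}$. We use these standard facts. The $n$th reduct $\langle J_{\rho_n},A^n\rangle$ is amenable and is the $\Sigma_1$-hull of $\rho$ and one parameter. There is a definable partial surjection $F$ from $J_{\rho_n}$ onto $J_\gamma$ for which the relations ``$F(x)$ is an ordinal,'' $F(x)=F(y)$ and $F(x)\in F(y)$ are rudimentary over the reduct. Finally, $J_\mu$ is admissible and contains every bounded subset of $\mu$ in $J_\gamma$. The first two facts give the surjection from $\rho$ onto $\gamma$.

For large $\zeta<\rho_n$, let $X_\zeta$ consist of the elements of the hull whose $\Sigma_1$ definitions are witnessed by stage $\zeta$ of the auxiliary hierarchy of the reduct. By amenability, $X_\zeta$ is the range of a function in $J_{\rho_n}$ with domain $\rho$. The sets $X_\zeta\cap\mu$ increase to $\mu$, and the sets $F[X_\zeta]\cap\gamma$ increase to $\gamma$. The ordering of $F[X_\zeta]\cap\gamma$ pulls back to a prewellordering of a subset of $\rho$. This lies in $J_{\rho_n}$ by amenability, hence in $J_\mu$, so its length is below $\mu$. Now restrict $\zeta$ to a cofinal sequence in $J_{\gamma^*}$ of length at most $\rho$.
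\end{proof}

If $\cf\eta>\omega$, then the sets $E_i$ allow $\Imp$ to reach the collapse. If $\cf\eta=\omega$, then the sets $H_i$ give a countable cover, in the spirit of Magidor's covering theorem \cite{Mag90}.

\begin{lemma}\label{Lemma.Cover}
Let $\alpha>\Lambda$ be a limit ordinal. Suppose that $\Lambda<\mu<\delta_\alpha$ and that $\mu$ is a cardinal in $J_{\delta_\alpha}$ but not in $K$. Let $\gamma,\rho,\eta$ be as in lemma \ref{Lemma.Fine}, and let $\kappa=|\mu|^K$. Then $\cf\eta=\cf\kappa=\omega$, and $\mu$ is a countable union of ranges of functions in $J_\gamma$ whose domains are ordinals below $\kappa$.
\end{lemma}

\begin{proof}
We argue by induction on $\mu$. Note that $\gamma\geq\delta_\alpha$ and $\kappa\leq\rho$. If $\cf\eta>\omega$, apply lemma \ref{Lemma.Chain}(2) with $\delta=\mu$, the sentence saying that $\mu$ is not a cardinal in $K$, and the sets $E_i\cup[\gamma,\gamma+\omega)$. This gives $\gamma+\omega<\delta_\alpha$, a contradiction. So $\cf\eta=\omega$, and $\mu$ is the union of countably many of the $H_i$. It therefore suffices to show that $\cf\kappa=\omega$ and to cover $\rho$ in the required way by functions in $J_\gamma$.

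If $\rho$ is not a cardinal in $J_{\gamma+\omega}$, this is the induction hypothesis. Suppose that it is a cardinal there, and let $f\in J_{\gamma+\omega}$ map $\rho$ onto $\gamma$. The sets $f[i]$ for $i<\rho$ have order type below $\rho$, so the same application of lemma \ref{Lemma.Chain}(2) shows that $\cf\rho=\omega$. If $\rho=\kappa$, we are done. Otherwise the induction hypothesis covers $\rho$ by functions from a level in which $\rho$ is still a cardinal. Truncating their values along a cofinal $\omega$-sequence in $\rho$ gives countably many functions that lie in $J_\rho$ and still cover $\rho$.
\end{proof}

We can now identify the limit levels. Whatever effect $h$ has had below such a level, it survives only in one ordinal and one earlier level.

\begin{lemma}\label{Lemma.Limit}
Let $\alpha>\Lambda$ be a limit ordinal, and suppose that $\Imp_\beta\in J_{\delta_\alpha}(Z)$ for all $\beta<\alpha$. Then $\Imp_\alpha\in J_{\delta_{\alpha+\omega}}(Z)$.
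\end{lemma}

\begin{proof}
Write $\alpha=\alpha_0+\omega^e$ with $\alpha_0<\alpha$. Define $r(x)=0$ for $x\in\Imp_{\alpha_0}$, and $r(x)=\sup\{r(y)+1\mid y\in x\}$ otherwise. We claim that
$$\Imp_\alpha=\{x\in J_{\delta_\alpha}(Z)\mid r(x)<\omega^e\}.$$
The forward inclusion is clear. Conversely, if $\alpha_0\leq\beta<\alpha$ and $\Imp_\beta$ contains a copy of a level containing $x$, then observation \ref{Observation.Decode} and induction on $r(x)$ give $x\in\Imp_{\beta+4\cdot r(x)+4}$. This proves the claim, and so $\Imp_\alpha\in J_{\delta_\alpha+\omega}(Z)$. It remains to show that $\delta_\alpha+\omega<\delta_{\alpha+\omega}$.

First, $\Imp_\alpha$ is not included in any $J_\beta(Z)$ with $\beta<\delta_\alpha$. We may assume that $\Imp_\alpha$ contains a copy of $J_\beta(Z)$, whose collapse $\pi$ then lies in $J_{\delta_\alpha}(Z)$. The set $\{p\in\dom\pi\mid p\notin\pi(p)\}$ lies in $\Imp_\alpha$ by \eqref{Equation.Decode}, but it is not in $J_\beta(Z)$.

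Now let $u=\Imp_\alpha$, and let $\sigma$ say that every well-ordering in $u$ is isomorphic to an ordinal. The well-founded part of any linear order in $u$ is definable over $J_{\delta_\alpha}(Z)$, by admissibility. So $J_{\delta_\alpha+\omega}(Z)$ satisfies $\sigma$, and it is the least level containing $u$. Let $\fA$ be an ill-founded model of $\sigma$ over $u,\Lambda$. Then $o(\fA)\geq\delta_\alpha$. If equality held, every nonstandard level of $\fA$ would include $u$. The least level including $u$ would then be standard, contrary to the previous paragraph. So $o(\fA)>\delta_\alpha+\omega$, and lemma \ref{Lemma.Reach} applies at $\alpha+\omega$.
\end{proof}

\begin{lemma}\label{Lemma.HaveTests}
Suppose that $\alpha=\Lambda$ or that $\alpha$ satisfies the hypothesis of lemma \ref{Lemma.Limit}. If $k<\omega$ and $\Imp_{\alpha+k}\in N$, then $\Imp_{\alpha+k}$ has a test.
\end{lemma}

\begin{proof}
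Consider first $M=\Imp_\alpha$. Let $\tau$ say that $f^{-1}[Y]\in M$ for every function $f\in M$ whose domain is an ordinal below $\Lambda$. Every $Y\in N$ satisfies $\tau$, since $Z\of M$. Suppose that $Y\in W$ satisfies $\tau$. If $\alpha=\Lambda$, then $M$ is a countable union of ranges of such functions, and so $Y$ is $0$-local on $M$.

Assume that $\alpha>\Lambda$. Choose $m$ so that $\kappa_m$ exceeds $\cf\alpha$, if this is below $\Lambda$. If $J_{\delta_\alpha}$ has a largest cardinal and its cofinality is below $\Lambda$, let $\kappa_m$ exceed that cofinality too. It suffices to show that $Y$ is $m$-local on each $\Imp_\beta$ for $\beta<\alpha$. In $J_{\delta_\alpha}(Z)$, this set is an image of $Z\times\zeta$ for some ordinal $\zeta$, and $Z$ is a countable union of sets well-orderable in $Z$. So $\Imp_\beta$ is a countable union of ranges of functions $F\in J_{\delta_\alpha}(Z)$ with ordinal domains. Fix such an $F$. By \eqref{Equation.Decode} and $\tau$, we have $F^{-1}[Y]\cap s\in N$ for every small $s\of\dom F$ in $J_{\delta_\alpha}$.

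Suppose that $\zeta<\mu$, where $\mu\geq\Lambda$ is a cardinal of $J_{\delta_\alpha}$ below $\delta_\alpha$. We claim that every small subset of $\zeta$ is covered by countably many small sets in $J_\mu$. If $\mu$ is a cardinal of $K$, this follows from lemma \ref{Lemma.W}(1). Otherwise, truncate the functions of lemma \ref{Lemma.Cover} at $\zeta$. They then lie in $J_\mu$ and cover $\zeta$, and the previous case applies to their domains. Hence $F^{-1}[Y]$ is $0$-local on every such $\zeta$.

If $\dom F$ is itself below a cardinal of $J_{\delta_\alpha}$, we are done. If not, we may compose with a surjection and assume that $\dom F$ is the largest cardinal. This is an increasing union of ordinals $\zeta$ as above, and the choice of $m$ makes $F^{-1}[Y]$ $m$-local on it. Thus $\tau$ is a test for $\Imp_\alpha$.

Now let $M_k=\Imp_{\alpha+k}$. We show by induction that there is a partial surjection $\pi_k\colon M_0\to M_k$ definable over $M_k$. For $Y\of M_k$, let $T_Y\of M_0$ be the satisfaction relation of $\langle M_k,\in,Y\rangle$, with parameters indexed through $\pi_k$. If $Y$ is the unique solution of $\varphi$, then $T_Y$ is the unique set that obeys Tarski's conditions for some predicate and declares $\varphi$ true. So $T_Y\in M_{k+1}$ whenever $Y\in M_{k+1}$. We may therefore define $\pi_{k+1}$ over $M_{k+1}$ by sending a code for $\varphi$ to the solution of $\varphi$ in $M_{k+1}$, when there is exactly one. If $M_k\in N$, then $\pi_k\in N$, and the assertion that $\pi_k^{-1}[Y]$ satisfies $\tau$ over $M_0$ is a test for $M_k$.
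\end{proof}

At a successor step, we know from lemma \ref{Lemma.Test} that the new level lies in $N$, but we must also bound where it is constructed. When a countable cover is available, the classical analysis of $\Pi^1_1$ sets by open games does this.

\begin{lemma}\label{Lemma.Game}
Let $M\in J_\delta(Z)$ have a test. Suppose that $\Lambda\leq\mu\leq\delta<\xi$, that $\mu$ maps onto $\delta$ in $J_\xi$, and that $\kappa=|\mu|^K$ has countable cofinality. Suppose also that $\mu$ is a countable union of ranges of functions in $J_\xi$ whose domains are ordinals below $\kappa$. Then $\Pimp(M)$ is a subset of $J_{\xi^*}(Z)$ and is $\Sigma_1$-definable over it from parameters.
\end{lemma}

\begin{proof}
Let $t=\Pimp(M)$ and $\cA=J_{\xi^*}(Z)$. If $\kappa=\Lambda$, let $W'$ be a model $W_m$ that computes $t$ correctly, as in lemma \ref{Lemma.Test}. Otherwise $\kappa>\Lambda^+$, and we let $W'=W$. In either case $W'=N[G]$, where $G$ is generic for a poset in $\cA$, and $\cA[G]$ is admissible. Also $W'=K[c]$ for a bounded set $c\of\kappa$ in $\cA[G]$, coding $h$ and the relevant clubs. So all bounded subsets of $\kappa$ in $W'$ lie in $J_\kappa[c]\in\cA[G]$.

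Fix a surjection $e\colon\mu\to M$ in $\cA[G]$. Let $\cS$ consist of the finite unions of sets $e[\ran f]$, where $f\in J_\xi$ maps an ordinal below $\kappa$ into $\mu$. In $W'$, the set $M$ is the union of an increasing sequence $\langle u_l\mid l<\omega\rangle$ of members of $\cS$. Moreover, the subsets in $W'$ of finite products of members of $\cS\cup\{\omega\}$ form a set in $\cA[G]$.

Let $\varphi$ be a sentence over $M$. Adding predicates for its subformulas, we may express it in the form $\forall\vec x\,\exists\vec z\,\psi$ with $\psi$ quantifier-free. Consider the following game in $W'$. At move $n$, player I plays $s_n\in\cS$, including the earlier $s_j$ and the parameters of $\varphi$. Player II interprets the predicates on $s_n$, extending her earlier interpretations, and plays a function $d_n$ from the tuples $\vec x$ in $s_n$ to $\omega$. For all $j,l\leq n$ not yet treated, she also plays a function $f_{j,l}$ from $d_j^{-1}\{l\}$ to the tuples $\vec z$ in some member of $\cS$. She must ensure that $\psi(\vec x,f_{j,l}(\vec x))$ holds whenever all its arguments lie in $s_n$. She wins if she is never stuck.

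If $\varphi$ has a solution in $W'$, then II wins by following it. She lets $d_j(\vec x)$ be the least $l$ for which $u_l$ contains a witness, and lets $f_{j,l}$ choose one. Conversely, if II has a winning strategy, then her replies to the moves $u_0,u_1,\ldots$ assemble into a solution. The game belongs to $\cA[G]$ and is open for I. In an admissible set, the open player wins such a game exactly when the set contains an ordinal ranking witnessing this \cite{Bar75}. So the assertion that $\varphi$ has no solution in $W'$ is $\Sigma_1$ over $\cA[G]$, uniformly in $\varphi$.

If $y$ is the unique solution of $\varphi$, then $x\in y$ just in case $\varphi\wedge x\notin Y$ has no solution, and similarly for $x\notin y$. So $y$ is a $\Delta_1$ subset of $M$, and $y\in\cA[G]$. Furthermore, $y\in t$ just in case $y$ solves some $\varphi$ such that, for every $x\in M$, no solution of $\varphi$ differs from $y$ at $x$. So $t$ is $\Sigma_1$ over $\cA[G]$.

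Finally, $t\in N$ by lemma \ref{Lemma.Test}. Each $y\in t$ has a name in $\cA$ that some condition forces over $N$ to equal $\check y$. The atomic forcing relation then shows that $y\in\cA$. Likewise, some $q\in G$ forces over $N$ that our $\Sigma_1$ formula defines $\check t$. So $y\in t$ just in case there are a name in $\cA$ and an extension of $q$ forcing that name to witness the formula for $\check y$. This is $\Sigma_1$ over $\cA$.
\end{proof}

\begin{lemma}\label{Lemma.Successor}
Let $\alpha\geq\Lambda$ be a limit ordinal and $\delta'=\delta_{\alpha+\omega}$. If $M=\Imp_{\alpha+k}$ has a test and belongs to $J_{\delta'}(Z)$, then $\Imp_{\alpha+k+1}\in J_{\delta'}(Z)$.
\end{lemma}

\begin{proof}
Let $t=\Imp_{\alpha+k+1}$. Since $t\in N$, there is a least $\theta$ with $t\in J_\theta(Z)$. Suppose toward a contradiction that $\theta>\delta'$. Fix $\delta<\delta'$ with $M\in J_\delta(Z)$, and let $\mu$ be the cardinality of $\delta$ in $J_{\delta'}$. We apply the preceding lemmas at the limit ordinal $\alpha+\omega$.

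By minimality, every element of $J_\theta(Z)$ is definable there from parameters in $t\cup\delta\cup\{t,\delta\}$. Each member of $t$ is definable from $M$ and elements of $M$. So $Z\times\delta$ maps onto $\theta$ in $J_{\theta^*}(Z)$, and hence $\mu$ maps onto $\theta$ in $J_{\theta^*}[g]$. Since $|\Q|<\Lambda\leq\mu$, there is a surjection $f\colon\mu\to\theta$ in $J_{\theta^*}$ itself. If $\cf\mu>\omega$ and $\mu$ is a cardinal in $J_{\theta^*}$, then the sets $f[i]$ for $i<\mu$ satisfy lemma \ref{Lemma.Chain}(2) with $u=t$. This gives $\theta<\delta'$, a contradiction. Two cases remain, and in each we choose $\xi$ satisfying the hypotheses of lemma \ref{Lemma.Game}.

In the first case, $\cf\mu=\omega$. Choose $\xi$ with $\delta<\xi<\delta'$ so that $\mu$ maps onto $\delta$ in $J_\xi$. If $\mu$ is a cardinal of $K$, the required cover is given by a cofinal $\omega$-sequence. Otherwise, truncate the functions of lemma \ref{Lemma.Cover} along such a sequence, so that they lie in $J_\mu$.

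In the second case, $\cf\mu>\omega$ and $\mu$ is not a cardinal in $J_{\theta^*}$. Let $\gamma,\rho,\eta$ be as in lemma \ref{Lemma.Fine}, so that $\delta'\leq\gamma<\theta^*$. Let $\xi$ be the cardinal successor of $\mu$ in $J_\gamma$, or $\xi=\gamma$ if there is none. The functions of lemma \ref{Lemma.Cover} then lie in $J_\xi$, as does a surjection from $\mu$ onto $\delta$.

In both cases, $t$ is defined over $J_{\xi^*}(Z)$ by a $\Sigma_1$ formula $\psi$, and so $\theta\leq\xi^*+\omega$. We claim that for every ill-founded model $\fA$ over $t,\delta$,
\begin{equation}\label{Equation.Spill}
o(\fA)>\xi\quad\text{implies}\quad o(\fA)\geq\theta^*.
\end{equation}
Since $o(\fA)$ is admissible, it suffices to show that $o(\fA)>\theta$. This is clear if $o(\fA)>\xi^*$. If $o(\fA)=\xi^*$, then every nonstandard level of $\fA$ satisfies $\psi(y)$ for all $y\in t$. The least level with this property is therefore standard, and $\psi$ defines $t$ over it. So $t\in J_{\xi^*}(Z)$ and $\theta<\xi^*$, which proves the claim.

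In the first case, \eqref{Equation.Spill} lets us apply lemma \ref{Lemma.Reach} over $t,\xi$ with a trivial sentence. This gives $\theta<\delta'$, a contradiction.

In the second case, $\xi$ may be too large to use as a parameter, so we describe it instead. Let $\sigma$ say that there is a level $J_{\xi'}$ with two properties. First, every ordinal below $\xi'$ is the union of an increasing $\mu$-sequence of sets order-embeddable in $\mu$. Second, $\mu$ is the union of an increasing $\eta$-sequence of ranges of functions from $J_{\xi'}$ with domain $\rho$. The level $J_\xi$ has these properties, with witnesses in $J_{\gamma^*}\of J_{\theta^*}$. So the least level $J_\beta(Z)$ containing $t,\delta$ and satisfying $\sigma$ has $\theta\leq\beta<\theta^*$.

Let $\fA$ be an ill-founded model of $\sigma$ over $t,\delta$. Since $\cf\mu>\omega$, the first property makes $\xi'$ standard. Since $\cf\eta=\omega$, the second shows that countably many functions from $J_{\xi'}$ with domain $\rho$ cover $\mu$. Suppose that $\xi'<\xi$. Then $J_\gamma$ contains an enumeration of $J_{\xi'}$ in type $\mu$, and those countably many functions all appear before some $i<\mu$. So $i\times\rho$ maps onto $\mu$ in $J_\gamma$, although $\mu$ is a cardinal there. Hence $\xi'\geq\xi$, and \eqref{Equation.Spill} gives $o(\fA)>\beta$. By lemma \ref{Lemma.Reach}, $\theta\leq\beta<\delta'$, again a contradiction.
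\end{proof}

\begin{proof}[Proof of theorem \ref{Theorem.Exact}]
By lemma \ref{Lemma.Z}, $Z\in\Imp$, and so $N=L(Z)\of\Imp$. For the converse, we show by induction on limit $\alpha\geq\Lambda$ that
$$\Imp_{\alpha+k}\in J_{\delta_{\alpha+\omega}}(Z)\quad\text{for all }k<\omega.$$
For $k=0$, this is lemma \ref{Lemma.Z} when $\alpha=\Lambda$. When $\alpha>\Lambda$, it is lemma \ref{Lemma.Limit}, whose hypothesis is supplied by the induction. Lemmas \ref{Lemma.HaveTests} and \ref{Lemma.Successor} carry us from $k$ to $k+1$. So every level of $\Imp$ belongs to $N$.
\end{proof}

Many models of $\ZF$ are not generated by the power set of an ordinal. But any rank-initial segment of such a model can be placed inside one that is, by a construction reminiscent of the Jech--Sochor theorem \cite{Jec73}. This removes the hypothesis on $N$, at the price of a bound on rank.

\begin{theorem}\label{Theorem.Local}
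Let $K$ be as in theorem \ref{Theorem.Exact}, and let $N\supseteq K$ be any inner model of $\ZF$ in a set-forcing extension of $K$. For every ordinal $\theta$, there is a set-forcing extension $W$ of $K$ with $$V_\theta^{\Imp^W}=V_\theta^N.$$
\end{theorem}

\begin{proof}
We may assume that $\theta$ is a limit ordinal above the rank of $a$. Let $N\of K[G_0]$, and put $X=V_\theta^N$ and $N_0=L(X)$. Choose a $K$-regular $\rho$ exceeding the size of the forcing for $G_0$ and the size of $X$ in $K[G_0]$. In $K$, let $T=2^{<\rho}$, $\nu=\rho^+$ and $\kappa=\nu^+$. Fix disjoint stationary sets $S_s\of\kappa$ for $s\in T$, consisting of ordinals of cofinality $\nu$, and let $\C$ be the full product of the posets $\C(S_s)$.

Let $I=X\times\omega$, and call a pair $u=(x,i)$, $v=(y,j)$ \emph{linked} if $x\in y$. Force over $K[G_0]$ with the finite-support product of one copy of $T$ for each $u\in I$ and one copy of $\C$ for each linked pair. This poset belongs to $N_0$. It adds distinct branches $c_u\in2^\rho$ and clubs $C^{uv}_s\of\kappa$. For linked $u,v$, let $z^{uv}\in2^\rho$ be the result of interleaving $c_u$ and $c_v$. Define
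$$Y=\{(z^{uv},\langle C^{uv}_s\mid s\subset z^{uv}\rangle)\mid u,v\text{ linked}\},\qquad N'=L(X,Y).$$

For finite $F\of I$ and $t\in T$, let $H_{F,t}$ consist of the $c_u$ for $u\in F$ and the $C^{uv}_s$ for linked $u,v\in F$ and $s\neq t$. We claim that every $x\in N'$ with $x\of N_0$ has a finite \emph{support} $F$, meaning that $x\in N_0[H_{F,t}]$ whenever $t$ lies on none of the branches $z^{uv}$ for $u,v\in F$.

To see this, note that $x$ is definable from $Y$, parameters in $N_0$, and finitely many elements of $Y$. Choose $F$ to include the indices of these elements, which then lie in $N_0[H_{F,t}]$. Consider two conditions in the remaining forcing over $N_0[H_{F,t}]$. A permutation of $I$ fixing $F$ and preserving first coordinates makes their supports disjoint, except at the coordinates for the clubs $C^{uv}_t$ with $u,v\in F$. At those coordinates we may extend the conditions and exchange initial segments. Neither operation changes $Y$ or the generic extension. So membership in $x$ is decided by the trivial condition, and the claim follows.

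Next, $V_\theta^{N'}=X$. By induction on rank, it suffices to show that every $x\of X$ in $N'$ belongs to $N_0$. We have $x\in N_0[H_{F,t}]$, where $H_{F,t}$ is generic over $K[G_0]$ for a poset that is $<\!\rho$-closed in $K$. By Easton's lemma \cite[lemma 15.19]{Jec03}, this forcing adds no subsets of $X$ to $K[G_0]$. So some condition forces over $K[G_0]$ that a name in $N_0$ equals $\check x$, and hence $x\in N_0$.

Call a cofinal branch $z\in N'$ of $T$ \emph{marked} if some club of $\kappa$ in $N'$ avoids every $S_s$ with $s\subset z$. Each $z^{uv}$ is marked, by the intersection of the clubs attached to it in $Y$. No other branch $z$ is marked. For given a club $C\in N'$ with support $F$, we may choose $t\subset z$ lying on none of the finitely many $z^{uv}$ with $u,v\in F$. By lemma \ref{Lemma.Clubs}, $S_t$ is stationary in $K[G_0][H_{F,t}]$, and so it meets $C$.

Now let $N''=L(P(\kappa)^{N'})$. This model contains the set of marked branches, and therefore the relation $\{(c_u,c_v)\mid u,v\text{ linked}\}$. The Mostowski collapse of this relation sends $c_{(x,i)}$ to $x$, so $X\in N''$. As $N''\of N'$, we have $V_\theta^{N''}=X$. Finally, $N''$ satisfies $V=L(P(\kappa))$ and lies between $K$ and a set-forcing extension of $K$, so theorem \ref{Theorem.Exact} applies to it.
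\end{proof}

\begin{corollary}\label{Corollary.Sigma2}
Let $K$ be as above. A $\Sigma_2$ sentence holds in the $\Imp$ of some set-forcing extension of $K$ if and only if it holds in some inner model $N\supseteq K$ of $\ZF$ in a set-forcing extension of $K$.
\end{corollary}

\begin{proof}
The $\Imp$ of such an extension is itself such an inner model. Conversely, a $\Sigma_2$ sentence is equivalent in $\ZF$ to the assertion that some $V_\theta$ satisfies a certain sentence, and so theorem \ref{Theorem.Local} applies.
\end{proof}

The corollary covers all symmetric extensions of $L$ by set forcing. The classical models \cite{Jec73} thus show it consistent with $\ZFC$ that $\Imp$ has an amorphous set, or a countable family of pairs with no choice function, or that its reals are a countable union of countable sets.

Hamkins and Leahy also asked whether $\Imp$ can have measurable cardinals. Kunen's uniqueness theorem gives a quick answer, and with it a second ground model for our results.

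\begin{theorem}
If $U$ is a normal measure on $\kappa$ in $L[U]$, then $L[U]\of\Imp$. Consequently, relative to a measurable cardinal, it is consistent with $\ZFC$ that $\Imp$ satisfies $\ZFC$ and has a measurable cardinal, and it is also consistent with $\ZFC$ that $\Imp$ satisfies ``$\omega_1$ is measurable.''
\end{theorem}

\begin{proof}
Let $\theta=\kappa^+$, computed in $V$. Consider the truth relations for the ramified language of height $\theta$ with one extra predicate. Require that the relation obey the usual recursion, treat the predicate extensionally, and declare it a normal measure on $\kappa$. This is a first-order condition over a level of $\Imp$, and each solution describes a structure $L_\theta[U']$.

By condensation, all subsets of $\kappa$ in $L[U']$ lie in $L_\theta[U']$, so $U'$ is a normal measure in $L[U']$. Kunen \cite{Kun70} proved that there is at most one such model for a given $\kappa$, and that it has only one normal measure. So $U'=U\cap L[U]$, and the solution is unique. Hence $L[U]\of\Imp$.

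In particular, $L[U]$ satisfies $V=\Imp$. Since the inclusion holds in every forcing extension, $L[U]$ also has the form $L[a]$ with $a\in\gImp$. Now apply corollary \ref{Corollary.Sigma2} to Jech's symmetric extension in which $\omega_1$ is measurable \cite{Jec68}.
\end{proof}

One would like to know that every model of $\ZF+V=L(X)$ is the $\Imp$ of a forcing extension, and we have not proved this. Some hypothesis on the model is needed, since the Morris model \cite{Kar20} has no extension to a model of $\ZFC$ with the same ordinals. But our results have two further restrictions, and we do not know whether either is necessary. The model must lie in a generic extension of a ground that $\Imp$ already sees, and exact equality is obtained only for models of the form $L(P(\lambda))$. Is Cohen's basic model exactly an $\Imp$, and not merely up to each rank? Can $\Imp$ satisfy the axiom of determinacy? And if $\ZFC$ proves that a $\Pi_2$ sentence holds in $\Imp$, must that sentence be a theorem of $\ZF$?

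\end{document}
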